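\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf k}
\newcommand{\fX}{\mathfrak X}
\newcommand{\bT}{\mathbf T}
\newcommand{\bS}{\mathbf S}
\newcommand{\DA}{D^-(A\text{-mod})}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\title{Derived Categories of Nodal Algebras via Refinement of Flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Burban and Drozd that describes the indecomposable right bounded complexes over a nodal algebra by strings and bands. The Bockstein operators of a minimal complex form a representation of a bunch of semi-chains, and this representation determines the complex. We classify such representations, finite or infinite, by iterating a single functor that refines flags. No solution of a matrix problem is quoted, and the characteristic is arbitrary.

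\emph{Key words:} derived categories; nodal algebras; bunches of semi-chains; strings and bands.
\end{abstract}

\section{Introduction}

Let $\kk$ be an algebraically closed field and $A$ a $\kk$-algebra whose center is a complete local noetherian $\kk$-algebra with residue field $\kk$. Assume that $A$ is a finite module over its center and has no minimal submodules. Put $r=\rad A$ and $H=\End_A(r)$. The algebra $A$ is called \emph{nodal} if
\begin{enumerate}
\item $H$ is hereditary and $\rad H=r$;
\item tensoring a simple left or right $A$-module with $H$ gives an $A$-module of length at most $2$.
\end{enumerate}
By a theorem of Drozd \cite{Dr}, these are the tame algebras of this class. The main theorem of Burban and Drozd \cite[Theorem 5.2]{BD} concerns the right bounded derived category $\DA$ of finitely generated modules. It reduces the description of the indecomposable objects to an explicit bunch of semi-chains. It concludes that they are bands, strings, and certain complexes with one or two terms. We give a new proof; the precise statement is Theorem \ref{main}.

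The proof in \cite{BD} passes through a category of triples to a matrix problem, and quotes Bondarenko's solution \cite{Bo} of that problem. It also needs infinite representations. For these it proves a Krull--Schmidt theorem and sketches a limit argument based on Bondarenko's reduction. The later papers \cite{BD2,BG} keep the triples and the appeal to the solved matrix problem. Bennett-Tennenhaus \cite{BT} avoids both by means of functorial filtrations. He treats complete gentle algebras, a class that does not contain the Gelfand quiver.

Our proof rests on three observations.
\begin{itemize}
\item Modulo $r$, a minimal complex is a family of vector spaces with flags given by the Bockstein operators. This is a representation of a bunch, and it determines the complex (Section \ref{s:nodal}).
\item Passing to associated graded spaces turns a representation of any bunch into a representation of another bunch, again without loss (Section \ref{s:main}).
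\item When this is repeated, the flags become trivial at each place. What remains is a local system on a union of lines and cycles (Section \ref{s:inf}). Infinite strings and the Krull--Schmidt property come out together with the finite strings and the bands.
\end{itemize}

The passage from $A$ to $H$ and the bunch attached to $A$ are due to Burban and Drozd. The idea of a matrix problem that reproduces itself is due to Nazarova and Roiter \cite{NR}, and canonical filtrations go back to Gelfand and Ponomarev \cite{GP}. Finite representations of bunches of semi-chains, or of the closely related clans, were classified in \cite{Bo,CB}; see also \cite{De,Iy}. The closest model for Sections \ref{s:main} and \ref{s:inf} is the treatment of \emph{nets} by Haiden, Katzarkov and Kontsevich \cite[\S4.2]{HKK}. They use pairs of filtrations and push-forwards, in a setting without special points. What we add is a uniform functorial step that includes special points in every characteristic, and a passage to the limit that amounts to solving linear equations.

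\medskip
From ring theory we use projective covers, minimal complexes, and the structure theorem for hereditary orders \cite{Br,Ha}. The latter says that $H$ is Morita equivalent to a finite product of completed path algebras of oriented cycles. Thus the indecomposable projective $H$-modules $Q_a$ are indexed by a finite set $\Omega$ with a permutation $a\mapsto a+1$. There are monomorphisms $c\colon Q_{a+1}\to Q_a$ with image $rQ_a$. Every homomorphism $Q_b\to Q_a$ is uniquely a series $\sum\lambda_lc^l$ with $\lambda_l\in\kk$, taken over the $l\ge0$ with $a+l=b$.

As in \cite{BD}, an additive functor is called \emph{detecting} if it is full, dense and reflects isomorphisms. It then induces a bijection on isomorphism classes of objects, and on those of indecomposable objects.

We now put condition 2 into the form in which it will be used.

\begin{definition}
A \emph{linked set} is a set $X$ with an involution $x\mapsto\bar x$, each fixed point of which is declared either \emph{free} or \emph{special}. A \emph{representation} of $X$ consists of finite dimensional spaces $M_x$ and linear maps $t=t_x\colon M_x\to M_{\bar x}$, called \emph{links}, such that
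\[
t_{\bar x}t_x=1\ \text{ if } x\ne\bar x,\qquad t_x^2=t_x\ \text{ if $x$ is special},\qquad t_x=0\ \text{ if $x$ is free}.
\]
A \emph{morphism} $p\colon Z\to X$ of linked sets is a map commuting with the involutions such that $z$ is free if and only if $pz$ is free.
\end{definition}

\begin{lemma}\label{omega}
The set $\Omega$ can be made a linked set so that $A/r\text{-}\mathrm{mod}$ is equivalent to its category of representations, and $H\otimes_A-$ becomes the functor that forgets the links.
\end{lemma}

\begin{proof}
We identify an $H/r$-module with the family of its multiplicity spaces. Let $U_i$ be the simple $A$-modules, and let $m_{ia}$ be the multiplicity of $U_i$ in $S_a=Q_a/rQ_a$. By adjunction it is also the multiplicity of $S_a$ in $H\otimes_AU_i$. The matrix $(m_{ia})$ has no zero row or column, and condition 2 gives $\sum_{a,j}m_{ia}m_{ja}\le2$ for each $i$. So $m_{ia}\le1$, and each component of the bipartite graph of this matrix is one of
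\[
U-S_a,\qquad S_a-U-S_b,\qquad U-S_a-U'.
\]
In the first case declare $a$ free, in the second put $\bar a=b$, and in the third declare $a$ special. If an $A/r$-module has multiplicity spaces $M_i$, then the induced module has multiplicity spaces $\bigoplus_{m_{ia}=1}M_i$. The links record the identification of two spaces in the second case, and the decomposition of a space into two summands in the third.
\end{proof}

The three cases are the simple modules of the first, second and third type in \cite{BD}.

\begin{example}\label{ex}
For $\kk[[x,y]]/(xy)$ we have $\Omega=\{a,\bar a\}$ with the trivial permutation. For $\kk\langle\langle x,y\rangle\rangle/(x^2,y^2)$ we have $\Omega=\{a,\bar a\}$ and $a+1=\bar a$. For the Gelfand quiver $\Omega=\{a,b\}$, where $a$ is special, $b$ is free and $a+1=b$.
\end{example}

\section{The main construction}\label{s:main}

A \emph{flag} on a finite dimensional space $V$ is an increasing family of subspaces $F_y$, indexed by a totally ordered set, such that for every $v\ne0$ there is a least $y$ with $v\in F_y$. This $y$ is the \emph{weight} of $v$. We put $F_{<y}=\sum_{z<y}F_z$ and $\gr_yV=F_y/F_{<y}$. Every flag comes from a grading $V=\bigoplus V_y$ by the rule $F_y=\bigoplus_{z\le y}V_z$.

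\begin{definition}\label{bunch}
A \emph{bunch} $\fX$ consists of linked sets $X$ and $Y$, an arbitrary map $\pi\colon Y\to X$, and a total order on each fibre $Y_x$. We call the elements of $X$ \emph{points} and those of $Y$ \emph{letters}. A \emph{representation} $V$ of $\fX$ consists of
\begin{enumerate}
\item a representation $(V_x,t_x)$ of $X$;
\item a flag on each $V_x$, indexed by $Y_x$;
\item links $t_y$ making the spaces $\gr_yV$ a representation of $Y$.
\end{enumerate}
A morphism is a morphism $f$ of representations of $X$ that preserves the flags and for which $\gr f$ commutes with the $t_y$. It is invertible if and only if $\gr f$ is.
\end{definition}

\begin{remark}
Choose in each $V_x$ one basis compatible with the flags and the $t_y$, and another compatible with the $t_x$. The transition matrices have their rows divided according to $Y_x$, and their columns divided into two stripes when $x$ is special. So these are the representations by invertible matrices of a bunch of semi-chains in the sense of \cite{Bo,BD}, with row chains $Y_x$ and one-element column chains.
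\end{remark}

Let $p\colon Z\to X$ be a morphism of linked sets with totally ordered fibres. Call $z\in Z$ \emph{descending} if $pz$ is special and $z>\bar z$. For a representation $M$ of $Z$, the \emph{push-forward} $p_*M$ is the representation of $X$ given by
\[
(p_*M)_x=\bigoplus_{pz=x}M_z,\qquad
t|_{M_z}=\begin{cases}1&\text{if $z$ is descending},\\ t_z&\text{otherwise}.\end{cases}
\]
We use it only when these sums are finite dimensional. It is functorial in $M$. It is also transitive: $(qp)_*=q_*p_*$ if the fibres of $qp$ are ordered lexicographically. Indeed, $z$ is descending for $qp$ exactly when $pz$ is descending for $q$ or $z$ is descending for $p$.

\begin{definition}
The \emph{derived bunch} $\fX'$ has $Y$ as its set of points and
\[
Y'=\{(y,z)\in Y\times Y\mid \pi z=\overline{\pi y},\text{ and $z=y$ if $\pi y$ is free}\}
\]
as its set of letters. The involution on $Y'$ is $(y,z)\mapsto(z,y)$, and $(y,y)$ is free or special according as $\pi y$ is. The map $Y'\to Y$ is $(y,z)\mapsto y$, and its fibres are ordered by $z$.
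\end{definition}

The composite $p\colon Y'\to X$ is a morphism of linked sets. We order its fibres lexicographically, so $(y,z)$ is descending when $\pi y$ is special and $z<y$.

A \emph{splitting} of a representation $V$ of $\fX$ is a representation $M$ of $Y'$ with an identification $V=p_*M$ of representations of $X$ under which
\[
F_y=\bigoplus_{y'\le y}\bigoplus_zM_{(y',z)}.
\]
In terms of bases, this is a decomposition of the spaces $V_x$, compatible with the flags, into \emph{bricks} of three kinds:
\begin{enumerate}
\item[(a)] $x\ne\bar x$: vectors $u\in V_x$ and $tu\in V_{\bar x}$, of weights $y$ and $z$;
\item[(b)] $x=\bar x$: a vector $u$ of weight $y$ with $tu=u$ or $tu=0$;
\item[(c)] $x$ special: vectors $u,v$ of weights $y<z$ with $tu=tv=v$.
\end{enumerate}
The basis vectors have \emph{biweights} $(y,z)$ and $(z,y)$ in cases (a) and (c), and $(y,y)$ in case (b). The space $M_{(y,z)}$ is spanned by the basis vectors of biweight $(y,z)$.

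If $u,v$ is a brick of kind (c), and $\varphi$ is a linear form on any space with an idempotent $t$, then the map
\begin{equation}\label{cofree}
w\longmapsto\varphi(w)\,v+\varphi(tw-w)\,u
\end{equation}
commutes with $t$: both composites send $w$ to $\varphi(tw)v$.

The next lemma is the classical description of the relative position of two flags, and of a flag and an idempotent.

\begin{lemma}\label{split}
Every representation of $\fX$ has a splitting.
\end{lemma}

\begin{proof}
We treat each orbit $\{x,\bar x\}$ separately. The case of a free $x$ is clear. By induction on the dimension, it suffices to find a projection onto a brick that commutes with $t$ and preserves the flags. Let $u\in V_x$ be a non-zero vector of least weight $y$.

Suppose that $x$ is special and $tu\in F_y$. Then $tu$ or $u-tu$ is an eigenvector of weight $y$, and any projection onto it that commutes with $t$ will do.

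Otherwise let $z$ be the weight of $v=tu$, and choose a form $\varphi$ on $V_{\bar x}$ with $\varphi(F_{<z})=0$ and $\varphi(v)=1$. If $x\ne\bar x$, use $w\mapsto\varphi(tw)u$ on $V_x$ and $w\mapsto\varphi(w)v$ on $V_{\bar x}$. If $x$ is special, then $z>y$, and we use \eqref{cofree}. These projections preserve the flags because $u$ has least weight and $\varphi(F_{<z})=0$.
\end{proof}

We now define a representation $\partial V$ of $\fX'$. Its spaces are the $\gr_yV$, with their links $t_y$. The flag $G$ on $\gr_yV$ is
\begin{equation}\label{G}
G_z=\text{the image in $\gr_yV$ of }\begin{cases}F_y\cap t(F_z)&\text{if $(y,z)$ is descending},\\ F_y\cap t^{-1}(F_z)&\text{otherwise}.\end{cases}
\end{equation}
If $(y,z)$ is not descending, the link $t_{(y,z)}$ sends the class of $w\in F_y\cap t^{-1}(F_z)$ to the class of $tw$. If it is descending, $t_{(y,z)}=t_{(z,y)}^{-1}$.

These rules can be checked one brick at a time. In a brick of kind (c) with weights $y_1<y_2$, the class of $u$ lies in $G_z$ exactly when $z\ge y_2$, and the class of $v$ lies in $G_z$ exactly when $z\ge y_1$. The link sends the first class to the second. Kinds (a) and (b) are immediate. Hence, for \emph{every} splitting $M$,
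\begin{equation}\label{compute}
G_z=\bigoplus_{z'\le z}M_{(y,z')}\subseteq\gr_yV,\quad\text{and the links $t_{(y,z)}$ are those of $M$.}
\end{equation}
So $\partial V$ is well defined. Its definition involves no choices, so $\partial$ is a functor, with $\partial f=\gr f$.

\begin{theorem}\label{step}
The functor $\partial$ is full and reflects isomorphisms.
\end{theorem}

\begin{proof}
The second assertion holds because $\partial f=\gr f$. For the first, let $f\colon\partial V\to\partial\tilde V$ be a morphism. We need maps $g_x\colon V_x\to\tilde V_x$ that commute with the $t_x$, preserve the flags, and satisfy $\gr g=f$. These conditions are linear in the pair $(f,g)$, so we may lift the summands of $f$ separately.

Decompose $V$ and $\tilde V$ into bricks. By \eqref{compute}, the part of $f$ that preserves biweights is a morphism $h$ of representations of $Y'$, and $p_*h$ lifts it. Over each point $x$, the rest of $f$ is a finite combination of matrix units $b\mapsto\tilde b$. Here $b$ has biweight $(y,z)$, and $\tilde b$ has biweight $(y,\tilde z)$ with $\tilde z<z$. There are no such units if $x$ is free.

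\emph{Case 1: $x\ne\bar x$, or $x$ is special and $z>y$.} The brick of $b$ has the basis $b,tb$. Send $b\mapsto\tilde b$, $tb\mapsto t\tilde b$, and all other bricks to zero. This commutes with $t$. The vector $tb$ has weight $z$, while $t\tilde b\in F_{<z}$. So only $b\mapsto\tilde b$ survives in the associated graded map.

\emph{Case 2: $x$ is special and $z\le y$.} Then $\tilde z<y$, so $\tilde b=v$ for a brick $u,v$ of kind (c) in which $u$ has weight $\tilde z$. Use \eqref{cofree}, with $\varphi$ the coordinate form of $b$. The first term is the matrix unit $b\mapsto\tilde b$. The second term vanishes on all bricks except that of $b$, whose weights $y$ and $z$ exceed $\tilde z$. So the second term lowers weights.
\end{proof}

\section{Infinite chains}\label{s:inf}

Put $X_0=X$ and $X_1=Y$, and let $X_{n+1}\to X_n$ be the derived bunch of $X_n\to X_{n-1}$. We write $\partial^nV=(V^n,V^{n+1})$, where $V^n$ is a representation of $X_n$ and $V^{n+1}=\gr V^n$. Let
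\[
X_\infty=\varprojlim X_n=\{\omega=(\omega_0,\omega_1,\dots)\}.
\]
The maps $X_{n+2}\to X_n$ are morphisms of linked sets. So $X_\infty$ is a linked set in two ways: as $\varprojlim X_{2n}$, with involution $\sigma$, and as $\varprojlim X_{2n+1}$, with involution $\tau$. An element is free for $\sigma$ if $\omega_0$ is free, and free for $\tau$ if $\omega_1$ is free. We order the fibres of all the projections lexicographically.

A \emph{local system} on a set with two linked structures is a family of spaces with links that make it a representation of each. A local system $L$ on $X_\infty$ is \emph{locally finite} if $\bigoplus_{\omega_0=x}L_\omega$ is finite dimensional for all $x\in X$.

\begin{theorem}\label{limit}
There is a detecting functor $\Phi$ from representations of $\fX$ to locally finite local systems on $X_\infty$, and $\dim V_x=\sum_{\omega_0=x}\dim(\Phi V)_\omega$.
\end{theorem}

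\begin{proof}
\emph{The functor $\Phi$.} The spaces $V^n_w$ with $w$ over a given $x\in X$ are the factors of a filtration of $V_x$, which becomes finer as $n$ grows. Since $V_x$ is finite dimensional, this filtration stabilizes. We call the limit the \emph{fine filtration}. Its factors are the spaces
\[
L_\omega=V^n_{\omega_n}\quad(n\gg0),\qquad\omega_0=x,
\]
in lexicographic order. If the flags on $V^n_w$ and $V^n_{\bar w}$ each have a single jump, at $y$ and $z$, then the link $t_{(y,z)}$ of $V^{n+2}$ equals the link $t_w$ of $V^n$. So the links stabilize too. Those at even levels give the $\sigma$-links of a local system $L=\Phi V$, and those at odd levels give its $\tau$-links. This is functorial. A morphism that is bijective on all factors of the fine filtrations is bijective on each $\gr_y$, so $\Phi$ reflects isomorphisms.

\emph{A section.} Given a locally finite $L$, let $L^n$ be its push-forward to $X_n$, formed with the $\sigma$-links for even $n$ and the $\tau$-links for odd $n$. The spaces of $L^n$ are graded by those of $L^{n+1}$, so $(L^n,L^{n+1})$ is a representation of the bunch $X_{n+1}\to X_n$. By transitivity of push-forwards, $L^{n+2}$ is a splitting of it. Now \eqref{compute} gives
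\begin{equation}\label{shift}
\partial(L^n,L^{n+1})=(L^{n+1},L^{n+2}).
\end{equation}
For each $\omega$, the space $L^n_{\omega_n}$ and its link coincide with those of $L_\omega$ when $n$ is large. Hence the functor $\bS L=(L^0,L^1)$ satisfies $\Phi\bS L=L$. It remains to prove that $V\cong\bS\Phi V$ for all $V$, for then $\Phi$ is full as well as dense.

\emph{The isomorphism.} Let $L=\Phi V$. We look for maps $f_x\colon V_x\to(\bS L)_x$ such that
\begin{enumerate}
\item[(i)] $f_x$ preserves the fine filtrations and induces the identity on each $L_\omega$;
\item[(ii)] $f$ commutes with the links $t_x$, and $\gr f$ commutes with the links $t_y$.
\end{enumerate}
Such an $f$ is a morphism with $\Phi f=1$, hence an isomorphism. In bases adapted to the fine filtrations, (i) and (ii) are inhomogeneous linear equations, each in finitely many unknowns. Such a system is solvable unless some finite combination of its equations reads $0=1$. So it suffices to solve the equations that involve only the points of a given finite set $T\subseteq X$.

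Take $n$ even. Choose gradings for the flags on $V^n$, so that its spaces are direct sums of those of $V^{n+1}$. Push $V^n$ forward to $X_0$ and $V^{n+1}$ forward to $X_1$. This gives a representation $U$ of $\fX$, and the argument for \eqref{shift} shows that $\partial^nU=\partial^nV$. By Theorem \ref{step}, applied $n$ times, some morphism $V\to U$ induces the identity of $\partial^nV$.

If $n$ is large, then $V^n$ and $V^{n+1}$ have stabilized over $T$, so there they coincide with $L^n$ and $L^{n+1}$. By transitivity, $U$ coincides with $\bS L$ over $T$, including links and fine filtrations. The morphism $V\to U$ therefore solves the given equations.
\end{proof}

Next we describe the components of $X_\infty$, that is, the orbits of the group generated by $\sigma$ and $\tau$.

\begin{definition}
A \emph{word} is a non-empty set $\Gamma$ with two linked structures, whose involutions $\sigma,\tau$ together act transitively, and a map $\ell\colon\Gamma\to Y$ such that $\pi\ell\colon(\Gamma,\sigma)\to X$ and $\ell\colon(\Gamma,\tau)\to Y$ are morphisms. It is \emph{primitive} if the functions $g\mapsto\ell(g\gamma)$ on $\langle\sigma,\tau\rangle$ are different for different $\gamma\in\Gamma$.
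\end{definition}

Drawing $\sigma$ as $-$ and $\tau$ as $\sim$, we see that a word is a sequence of letters
\[
\cdots-y_1\sim\bar y_1-y_2\sim\bar y_2-\cdots,\qquad \pi y_{i+1}=\overline{\pi\bar y_i}.
\]
It is either a \emph{cycle} or a finite or infinite \emph{line}. The \emph{ends} of a line are the fixed points of $\sigma$ and those of $\tau$, and each end is free or special. An element fixed by both counts as two ends. Words are considered up to isomorphism, that is, up to shift and reversal. Primitivity excludes the periodic, symmetric and quasisymmetric words of \cite{BD}, where $-$ is written $-\,g\sim g\,-$.

\begin{lemma}\label{words}
With $\ell(\omega)=\omega_1$, the components of $X_\infty$ are the primitive words, each occurring once.
\end{lemma}

\begin{proof}
For a word $\Gamma$ put $\ell_0=\pi\ell$, $\ell_1=\ell$ and $\ell_{n+1}(\gamma)=(\ell_n(\gamma),\ell_n(s\gamma))$, where $s=\sigma$ for odd $n$ and $s=\tau$ for even $n$. By induction, $\ell_n$ is a morphism to $X_n$, for $\sigma$ if $n$ is even and for $\tau$ if $n$ is odd. We obtain a map $\iota\colon\Gamma\to X_\infty$ that respects both linked structures and the letters. If $\Gamma$ is a component of $X_\infty$, then $\iota$ is the inclusion.

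By construction $\iota(\gamma)$ depends only on the function $g\mapsto\ell(g\gamma)$. It also determines this function, since $\iota$ respects $\sigma$, $\tau$ and $\ell$. Hence components are primitive, isomorphic components are equal, and $\iota$ maps a primitive word isomorphically onto a component.
\end{proof}

We fix an orientation of each primitive word.

\begin{lemma}\label{systems}
The indecomposable local systems on a word are as follows, where $m\ge1$.
\begin{enumerate}
\item On a cycle, one for each pair $(m,\lambda)$ with $\lambda\in\kk\setminus\{0\}$.
\item On a line without special ends, just one.
\item On a line with one special end, one for each sign $\delta$.
\item On a line with two special ends, one for each triple $(m,\delta_1,\delta_2)$ with signs $\delta_1,\delta_2$, and one for each pair $(m,\lambda)$ with $\lambda\in\kk\setminus\{0,1\}$.
\end{enumerate}
\end{lemma}

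\begin{proof}
A local system on a cycle amounts to a space with an automorphism. On a line it amounts to a space with one idempotent for each special end. This gives 1--3.

For 4 we recall the classification of pairs of idempotents $e,f$. Grade the space by $e$ and write $f=(1-q)e+q(1-e)+N$, with $q$ even and $N$ odd. Then $f^2=f$ means that $qN=Nq$ and $N^2=q-q^2$. So on an indecomposable pair $q$ has a single eigenvalue $\lambda$.

If $\lambda\ne0,1$, then $N$ is invertible, and the pair is determined by the restriction of $q$ to the image of $e$. This restriction is a Jordan block of some size $m$.

If $\lambda\in\{0,1\}$, then $N$ is nilpotent, and $q$ is the power series in $N^2$ with constant term $\lambda$ that solves $q-q^2=N^2$. So the pair amounts to an arbitrary nilpotent odd operator $N$. The indecomposable ones are Jordan blocks, of any size $m$, with an even or odd generator. The two signs record $\lambda$ and this parity.
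\end{proof}

\section{Matrix problem for a nodal algebra}\label{s:nodal}

This section uses only Lemma \ref{omega} and Definition \ref{bunch}.

\begin{definition}
The bunch $\fX_A$ has the set of points $X=\Omega\times\mathbb Z$, linked as in $\Omega$ for each fixed $n\in\mathbb Z$. The letters over $(a,n)$ form the chain
\[
\alpha(a,1,n)<\alpha(a,2,n)<\dots<\rho(a,n)<\dots<\beta(a,2,n)<\beta(a,1,n).
\]
The involution exchanges $\alpha(a,l,n)$ and $\beta(a+l,l,n+1)$, and the letters $\rho(a,n)$ are free. A representation is \emph{right bounded} if $V_{(a,n)}=0$ for $n\ll0$.
\end{definition}

We regard $\DA$ as the homotopy category of minimal complexes $P$. Thus the $P_n$ are finitely generated projective, $P_n=0$ for $n\ll0$, and $dP_n\subseteq rP_{n-1}$. Put $C=H\otimes_AP$.

\begin{lemma}\label{smith}
The complex $C$ is a direct sum of \emph{elementary} complexes: $Q_a$ in one degree $n$, and $c^l\colon Q_{a+l}\to Q_a$ in degrees $n+1,n$, with $l\ge1$.
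\end{lemma}

\begin{proof}
As $H$ is hereditary, the images of the differentials are projective. So $C$ is a sum of two-term complexes of projective modules. In the matrix of a non-zero differential, an entry of least order $l$ in $c$ divides all entries of its row and column. It can therefore be split off, and it equals $c^l$ up to an automorphism. Minimality gives $l\ge1$.
\end{proof}

Put $V_{(a,n)}=\Hom_H(Q_a,C_n/rC_n)$. Lemma \ref{omega}, applied to $P_n/rP_n$, provides the links $t_x$. Write $[\varphi]\in V_{(a,n)}$ for the class of $\varphi\colon Q_a\to C_n$, and define the \emph{Bockstein cycles and boundaries} in $V_{(a,n)}$:
\begin{align*}
Z_l&=\{[\varphi]\mid d\varphi=\psi c^l\text{ for some }\psi\colon Q_{a-l}\to C_{n-1}\},\\
B_l&=\{[\psi]\mid d\varphi=\psi c^l\text{ for some }\varphi\colon Q_{a+l}\to C_{n+1}\}.
\end{align*}
The flag is given by $F_{\alpha(a,l,n)}=B_l$, $F_{\rho(a,n)}=\bigcap_lZ_l$ and $F_{\beta(a,l,n)}=Z_l$. The link from $Z_l/Z_{l+1}$ to $B_l/B_{l-1}$, where $B_0=0$, is $[\varphi]\mapsto[\psi]$.

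Again this can be checked on summands. A summand $Q_a$ in degree $n$ gives a basis vector of weight $\rho(a,n)$. A summand $c^l\colon Q_{a+l}\to Q_a$ gives two basis vectors, $u$ from its source and $v$ from its target. The vector $u$ lies in no $B_m$, and lies in $Z_m$ exactly when $m\le l$. The vector $v$ lies in all $Z_m$, and lies in $B_m$ exactly when $m\ge l$. So $u$ and $v$ have weights $\beta(a+l,l,n+1)$ and $\alpha(a,l,n)$, and the link sends $u$ to $v$.

We have obtained a right bounded representation $\bT P=V$ of $\fX_A$. The definition involves no choices, and homotopic maps of minimal complexes agree modulo $r$. So $\bT$ is a functor on $\DA$.

\begin{theorem}\label{reduce}
The functor $\bT$ from $\DA$ to right bounded representations of $\fX_A$ is detecting.
\end{theorem}

\begin{proof}
For a projective $A$-module $E$ we have $E\subseteq H\otimes_AE$ and $r(H\otimes_AE)=rE$. So $E$ is the full preimage of $E/rE$ in $H\otimes_AE$. Hence, for projective $E$ and $\tilde E$,
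\begin{equation}\label{descent}
\Hom_A(E,\tilde E)=\{f\in\Hom_H(H\otimes_AE,H\otimes_A\tilde E)\mid \bar f(E/rE)\subseteq\tilde E/r\tilde E\},
\end{equation}
where $\bar f$ is the reduction modulo $r$. By Lemma \ref{omega}, the condition says that $\bar f$ commutes with the links $t_x$.

\emph{Isomorphisms.} A map of finitely generated projective modules that is bijective modulo $r$ is bijective. So $\bT$ reflects isomorphisms.

\emph{Density.} Given $V$, choose bases adapted to the flags and matched by the links $t_y$. Form a complex $C$ with one elementary summand for each matched pair and one for each vector of weight $\rho(a,n)$. Then $C$ realizes the spaces, the flags and the links $t_y$. The links $t_x$ define $A/r$-modules $M_n$ with $H\otimes_AM_n=C_n/rC_n$. Let $P_n$ be the projective cover of $M_n$. Then $H\otimes_AP_n$ is a projective cover of $C_n/rC_n$, so we may identify it with $C_n$. The differential of $C$ vanishes modulo $r$, so by \eqref{descent} it restricts to $P$, and $\bT P\cong V$.

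\emph{Fullness.} By \eqref{descent} it suffices to lift a morphism $f\colon\bT P\to\bT\tilde P$ to a chain map $C\to\tilde C$. Use the bases given by Lemma \ref{smith}. The part of $f$ that preserves weights commutes with the $t_y$, so it lifts by scalar matrices between equal elementary summands. In each degree, the rest is a finite combination of matrix units $b\mapsto\tilde b$ that lower the weight. We lift each of them by a chain map defined on the summand of $b$ and zero on the others.

Suppose that $b$ has weight $\beta(a,l,n)$. Then $\tilde b\in Z_{l+1}$, say $\tilde b=[\varphi]$ with $d\varphi=\psi c^{l+1}$. Here $d\psi=0$, because $d\psi c^{l+1}=0$. So $(\varphi,\psi c)$ is a chain map on the summand $c^l\colon Q_a\to Q_{a-l}$, and $\psi c$ vanishes modulo $r$.

Otherwise $b$ has weight $\rho(a,n)$ or $\alpha(a,l,n)$, and $\tilde b$ has weight $\alpha(a,m,n)$, with $m<l$ in the second case. Take the identity of $Q_a$ in degree $n$. In the second case add $c^{l-m}\colon Q_{a+l}\to Q_{a+m}$ in degree $n+1$, which vanishes modulo $r$.
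\end{proof}

\begin{remark}
We do not need the category of triples, but \eqref{descent} also proves \cite[Theorem 2.4]{BD}, which says that the functor to that category is detecting. There $A\subseteq H$ are semi-perfect algebras with common radical $r$, and $I\supseteq r$ is an ideal of $H$ contained in $A$. A triple consists of complexes $C$ over $H$ and $M$ over $A/I$ with an isomorphism $H/I\otimes M\cong H/I\otimes C$. Since $I/r$ is a direct factor of both $A/r$ and $H/r$, we may take $I=r$. Choose $C$ minimal and $M$ with zero differential. Then fullness is \eqref{descent}. Density and reflection of isomorphisms follow as above, by projective covers.
\end{remark}

\section{Description of indecomposable complexes}

Delete from $\fX_A$ the free points and the letters over them, and declare free every letter that loses its partner. The resulting bunch $\fX_A^\circ$ is that of \cite[Definition 5.1]{BD}.\footnote{We order the chains as in \cite[\S6.2]{BD}. In Definition 5.1(3b) of the arXiv version, the inequalities between $\alpha$, $\rho$ and $\beta$ are printed in the opposite direction.}

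For a free $a\in\Omega$, let $P_{(a)}$ be the projective cover of the corresponding simple $A$-module of the first type. We call \emph{exceptional} the shifts of the complexes $P_{(a)}$ and $c^l\colon P_{(a+l)}\to P_{(a)}$, where $a$ and $a+l$ are free and $l\ge1$. A word of $\fX_A$ is \emph{admissible} if it is primitive and, for every $N$, only finitely many of its elements lie over points $(a,n)$ with $n\le N$.

We can now state the theorem of Burban and Drozd.

\begin{theorem}\label{main}
Let $A$ be a nodal algebra.
\begin{enumerate}
\item The functor $\bT$, followed by restriction to $\fX_A^\circ$, induces a bijection between the isomorphism classes of non-exceptional indecomposable objects of $\DA$ and those of indecomposable right bounded representations of $\fX_A^\circ$.
\item Every object of $\DA$ is a direct sum, finite in each degree, of indecomposable objects with local endomorphism rings. The summands are unique up to isomorphism and order.
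\item The following list contains each indecomposable object exactly once, up to isomorphism. In it $\Gamma$ runs over the admissible words that do not lie entirely over free points, $m\ge1$, and $\delta,\delta_1,\delta_2$ are signs.
\begin{enumerate}
\item \emph{Bands} $\mathcal B(\Gamma,m,\lambda)$. Either $\Gamma$ is a cycle and $\lambda\ne0$, or $\Gamma$ is a line with two special ends and $\lambda\ne0,1$.
\item \emph{Strings}: usual $\mathcal U(\Gamma)$, special $\mathcal U(\Gamma,\delta)$ and bispecial $\mathcal U(\Gamma,m,\delta_1,\delta_2)$. Here $\Gamma$ is a line with no, one or two special ends respectively. In the first two cases it may be infinite.
\item The exceptional complexes.
\end{enumerate}
\end{enumerate}
Thus the indecomposable objects form one-parameter families together with a discrete set: $A$ is derived tame in the ``pragmatic'' sense of \cite{BD}.
\end{theorem}

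In \cite{BD} a band of the second kind is indexed by the symmetric cycle that runs along $\Gamma$ and back.

\begin{proof}
1. Over a free point, a representation of $\fX_A$ is just a space with a flag. We may identify it with its associated graded space, and every graded map then preserves the flag. So each representation is a direct sum of two. The first is a sum of images of exceptional complexes. The second has $\gr_y=0$ whenever $y$ and $\bar y$ both lie over free points.

On representations of the second kind, restriction to $\fX_A^\circ$ is detecting. Indeed, the deleted spaces $\gr_y$, and the maps between them, are recovered from $\gr_{\bar y}$ through the links. Their sum over a point $(a,n)$ is finite dimensional, since the partners $\bar y$ lie over the finite set $\Omega\times\{n\pm1\}$. Now apply Theorem \ref{reduce}.

2 and 3. By Theorems \ref{reduce} and \ref{limit}, $\Phi\bT$ is a detecting functor from $\DA$ to the locally finite local systems on $X_\infty$ that vanish over $(a,n)$ for $n\ll0$. It commutes with direct sums that are finite in each degree.

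By Lemma \ref{words}, such a local system is the direct sum of its restrictions to admissible words. Each restriction amounts to a finite dimensional space with at most two operators, so the usual Krull--Schmidt theorem applies to it. A full functor that reflects isomorphisms also reflects locality of endomorphism rings. This proves 2, and Lemma \ref{systems} gives the list in 3. Finally, the words lying entirely over free points have the form $\rho(a,n)$ or $\alpha(a,l,n)\sim\beta(a+l,l,n+1)$, and they give the exceptional complexes.
\end{proof}

The complex attached to a local system $L$ is explicit: form $\bS L$ and apply the density part of Theorem \ref{reduce}.

\begin{example}
For the Gelfand quiver (Example \ref{ex}) take the word
\[
\alpha(b,1,0)\sim\beta(a,1,1)-\alpha(a,1,1)\sim\beta(b,1,2).
\]
Both ends are free, so it defines a usual string. The complex $C$ is the sum of $Q_b\to Q_a$ in degrees $2,1$ and $Q_a\to Q_b$ in degrees $1,0$. The space $V_{(a,1)}$ has a basis $u,v$ of weights $\alpha(a,1,1)<\beta(a,1,1)$, and the push-forward gives $tu=tv=v$. The eigenvectors $v$ and $u-v$ correspond to the two projective $A$-modules $P_+$ and $P_-$ over $a$. In this basis the complex is
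\[
P_{(b)}\xrightarrow{\ \binom cc\ }P_+\oplus P_-\xrightarrow{\ (c,\,-c)\ }P_{(b)},
\]
the minimal resolution of the simple module at the middle vertex.
\end{example}

\begin{thebibliography}{99}

\bibitem{BT} R.~Bennett-Tennenhaus, Functorial filtrations for homotopy categories of some generalisations of gentle algebras, arXiv:1608.08514.

\bibitem{Bo} V.~M.~Bondarenko, Representations of bundles of semichained sets and their applications, \emph{Algebra i Analiz} 3 (1991), no.~5, 38--61.

\bibitem{Br} A.~Brumer, Structure of hereditary orders, \emph{Bull. Amer. Math. Soc.} 69 (1963), 721--724.

\bibitem{BD} I.~Burban, Yu.~Drozd, Derived categories of nodal algebras, \emph{J. Algebra} 272 (2004), 46--94; arXiv:math/0307060.

\bibitem{BD2} I.~Burban, Yu.~Drozd, On the derived categories of gentle and skew-gentle algebras: homological algebra and matrix problems, arXiv:1706.08358.

\bibitem{BG} I.~Burban, W.~Gnedin, Representation theory of the Gelfand quiver and Harish-Chandra modules for $\mathsf{SL}_2(\mathbb R)$, arXiv:2604.00274.

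\bibitem{CB} W.~Crawley-Boevey, Functorial filtrations II: clans and the Gelfand problem, \emph{J. London Math. Soc.} (2) 40 (1989), 9--30.

\bibitem{De} B.~Deng, On a problem of Nazarova and Roiter, \emph{Comment. Math. Helv.} 75 (2000), 368--409.

\bibitem{Dr} Yu.~Drozd, Finite modules over pure Noetherian algebras, \emph{Trudy Mat. Inst. Steklov.} 183 (1990).

\bibitem{GP} I.~M.~Gelfand, V.~A.~Ponomarev, Indecomposable representations of the Lorentz group, \emph{Russian Math. Surveys} 23 (1968), no.~2, 1--58.

\bibitem{HKK} F.~Haiden, L.~Katzarkov, M.~Kontsevich, Flat surfaces and stability structures, \emph{Publ. Math. IH\'ES} 126 (2017), 247--318; arXiv:1409.8611.

\bibitem{Ha} M.~Harada, Structure of hereditary orders over local rings, \emph{J. Math. Osaka City Univ.} 14 (1963), 1--22.

\bibitem{Iy} O.~Iyama, Quadratic bimodules and quadratic orders, \emph{J. Algebra} 286 (2005), 247--306.

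\bibitem{NR} L.~A.~Nazarova, A.~V.~Roiter, A problem of I.~M.~Gelfand, \emph{Funct. Anal. Appl.} 7 (1973), 299--311.

\end{thebibliography}

\end{document}
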